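\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\ILM}{\mathsf{ILM}}
\newcommand{\ILP}{\mathsf{ILP}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Wr}{\mathit{Write}}
\newcommand{\Rd}{\mathit{Read}}
\newcommand{\start}{\mathit{start}}
\newcommand{\halt}{\mathit{halt}}

\title{Admissibility of Rules in the Interpretability Logic\\ of Peano Arithmetic}
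\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that admissibility of inference rules, with or without parameters, is decidable in $\ILM$, the interpretability logic of Peano arithmetic. We also show that $\ILM$ has nullary unification type, and that its admissibility problem for $\Pi_2$-rules is undecidable. For the logics $\IL$ and $\ILP$ we obtain finitary unification, coNEXP-completeness of admissibility, and decidability for $\Pi_2$-rules.
\end{abstract}

\section{Introduction}

The problem of deciding whether a rule is admissible in a logic goes back to Friedman's Problem~40 \cite{Friedman}. Rybakov solved it for intuitionistic logic and many transitive modal logics \cite{RybBook}, including the provability logic $\GL$ \cite{RybGL}. Ghilardi gave another solution through finitary unification \cite{Ghilardi}, and Je\v{r}\'abek determined the complexity \cite{JerCompl}. Decidability of the logic itself is no guarantee: according to a recent preprint \cite{Pawlowski}, even unification is undecidable in $\mathsf K$. Interpretability logics extend $\GL$ by a binary modality. The central one is $\ILM$, which Berarducci \cite{Berarducci} and Shavrukov \cite{Shavrukov} proved to be the logic of interpretability over Peano arithmetic. Goris and Joosten \cite{GJ} established the admissibility of several particular rules in $\ILM$. To our knowledge, decidability of admissibility has remained open for $\ILM$, and also for the two other standard systems $\IL$ and $\ILP$.

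We solve the problem for all three logics. In $\GL$, a substitution refuting a rule can be rebuilt from the finitely many types that it realizes, and the same turns out to be true in $\IL$ and $\ILP$. In $\ILM$, however, the ways in which a model can be extended depend on inclusions between sets of successors, which types do not record. We therefore arrange the relevant inclusions in a tree of bounded height, and fold this tree onto one of bounded size. A point of the folded structure stands for all of its preimages at once. From this finite approximation, the fixed point theorem produces a refuting substitution of bounded size.

Section~\ref{sec:adm} fixes the terminology and states the results. Section~\ref{sec:sem} describes the semantics and a way of defining substitutions by recursion. The finite approximation is built in Section~\ref{sec:approx}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:app} treats $\IL$ and $\ILP$ and determines the unification types. Section~\ref{sec:pi2} shows that the main theorem does not extend to $\Pi_2$-rules, and Section~\ref{sec:concl} lists some remaining questions. Three routine proofs are left to the Appendix.

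\section{Admissibility of Rules in Interpretability Logics}\label{sec:adm}

Formulas are built from atoms using $\bot$, $\to$ and the binary connective $\rhd$. An atom is either a \emph{variable} or a \emph{parameter}. We write $\Box A$ for $\neg A\rhd\bot$ and $\Diamond A$ for $\neg\Box\neg A$. The logic $\IL$ has the axiom schemes and rules of $\GL$, together with
\begin{gather*}
\Box(A\to B)\to(A\rhd B),\qquad (A\rhd B)\wedge(B\rhd C)\to(A\rhd C),\\
(A\rhd C)\wedge(B\rhd C)\to((A\vee B)\rhd C),\qquad (A\rhd B)\to(\Diamond A\to\Diamond B),\qquad \Diamond A\rhd A.
\end{gather*}
The logics $\ILM$ and $\ILP$ add, respectively, the schemes
\[
(A\rhd B)\to\big((A\wedge\Box C)\rhd(B\wedge\Box C)\big)\qquad\text{and}\qquad (A\rhd B)\to\Box(A\rhd B).
\]
All three logics are decidable \cite{dJVe}; see \cite{VisOverview} for a survey.

Substitutions act on variables and fix parameters. A \emph{unifier} of $\phi$ in a logic $\Lg$ is a substitution $\sigma$ with $\Lg\vdash\sigma\phi$. For unifiers of $\phi$ we write $\sigma\le\tau$ if there is $\theta$ such that $\Lg\vdash\sigma p\leftrightarrow\theta\tau p$ for all variables $p$ of $\phi$. A set of unifiers is \emph{complete} if it is cofinal for $\le$. Unification is \emph{finitary} if every formula has a finite complete set of unifiers. It is \emph{nullary} if some formula has no complete set of maximal unifiers.

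\begin{definition}
A \emph{counterexample} to the rule $\phi/\psi$ is a unifier of $\phi$ which is not a unifier of $\psi$. The rule is \emph{admissible} if it has no counterexample.

If $\overline r$ is a tuple of variables not occurring in $\psi$, the \emph{$\Pi_2$-rule} $\forall\overline r\,\phi/\psi$ is \emph{admissible} if no counterexample to $\phi/\psi$ fixes $\overline r$ and sends all other variables to formulas without $\overline r$.
\end{definition}

Finitely many premises can be replaced by their conjunction. The second notion agrees with the proof-theoretic one, in which $\overline r$ acts as a tuple of eigenvariables \cite[Section~2]{AG}. We consider $\Pi_2$-rules only without parameters.

\begin{example}
The rule $p\rhd q\,/\,p\to q\vee\Diamond q$ is admissible in $\ILM$ \cite{GJ}. It is not derivable, since its premise holds in every one-point model.
\end{example}

Our main result is the following.

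\begin{theorem}\label{thm:main}
Admissibility of rules in $\ILM$ is decidable, even in the presence of parameters.
\end{theorem}

Taking $\psi=\bot$, it follows that unifiability with parameters is decidable in $\ILM$. The next theorem shows that Theorem~\ref{thm:main} cannot be obtained from finite complete sets of unifiers, and that it fails once premises may have bound variables.

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item Unification in $\ILM$ is nullary, already without parameters.
\item Admissibility of $\Pi_2$-rules in $\ILM$ is $\Pi^0_1$-complete, already for two bound variables.
\end{enumerate}
\end{theorem}

Neither phenomenon occurs in the other two logics.

\begin{theorem}\label{thm:il}
In $\IL$ and in $\ILP$, unification is finitary and admissibility is $\mathrm{coNEXP}$-complete, with or without parameters. Admissibility of $\Pi_2$-rules is decidable in both.
\end{theorem}

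\section{Cone Models and Recursive Substitutions}\label{sec:sem}

We use a variant of Veltman semantics in which a world carries a family of sets instead of a preorder. It is close to the Friedman frames of \cite{VisIL} and to the topological semantics of \cite{IK}.

Let $R$ be a transitive, conversely well-founded relation on $W$, and let $R[w]=\{u: wRu\}$. An \emph{upset} is a set $X$ with $R[u]\subseteq X$ for all $u\in X$. We put
\[
v\sqsubseteq u\iff R[v]\subseteq R[u],\qquad\qquad \dn u=\{v:v\sqsubseteq u\}.
\]
If $uRv$ then $R[v]\subsetneq R[u]$. In particular, $\dn u$ is an upset.

\begin{definition}
A \emph{cone frame} is a triple $(W,R,N)$, with $R$ as above, where each $N(w)$ is a family of upsets contained in $R[w]$ and $R[w]\in N(w)$. The members of $N(w)$ are the \emph{cones} of $w$. A \emph{cone model} adds a valuation, and
\[
w\models A\rhd B\iff\text{every cone of $w$ containing an $A$-point contains a $B$-point.}
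\]
Every cone frame is an \emph{$\IL$-frame}. It is an \emph{$\ILM$-frame} if $u\in C\in N(w)$ implies $C\cap\dn u\in N(w)$. It is an \emph{$\ILP$-frame} if $wRu$ implies $N(u)\subseteq N(w)$.
\end{definition}

The operator $\Box$ has its usual meaning. The following is proved in Appendix (A).

\begin{proposition}\label{prop:compl}
Each $\Lg\in\{\IL,\ILM,\ILP\}$ is sound for all $\Lg$-frames and complete for the finite ones.
\end{proposition}

In an $\ILM$-model, $w\models A\rhd B$ implies that
\begin{equation}\label{eq:down}
\text{for every $A$-point $u\in R[w]$ there is a $B$-point $v\in R[w]$ with $v\sqsubseteq u$.}
\end{equation}
The converse holds if $w$ has the \emph{least cones}, namely $R[w]$ and the sets $R[w]\cap\dn u$ for $u\in R[w]$. The least cones always satisfy the $\ILM$ condition.

\subsection{Types and Schemes}

Given a rule $\phi/\psi$, let $\Sigma$ consist of $\bot$ and the subformulas of $\phi$ and $\psi$. Let $\Delta$ be the set of $\rhd$-formulas in $\Sigma$, and $\Par$ the set of parameters in $\Sigma$. A \emph{type} is a set $t\subseteq\Sigma$ such that $\bot\notin t$ and, for $A\to B\in\Sigma$, we have $A\to B\in t$ iff $A\notin t$ or $B\in t$. A type is determined by its atoms and its $\rhd$-formulas.

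A \emph{typing} of a cone model assigns a type $\tp(w)$ to each point. A set \emph{meets} $A$ if $A$ belongs to the type of one of its elements. Let
\[
\Phi(w)=\{A\rhd B\in\Delta:\text{every cone of $w$ that meets $A$ also meets $B$}\}.
\]
This depends only on the cones of $w$ and the typing of $R[w]$. The typing is \emph{correct at $w$} if $\tp(w)\cap\Delta=\Phi(w)$ and $\tp(w)\cap\Par$ consists of the members of $\Par$ true at $w$. Each substitution $\sigma$ induces the correct typing $\tp_\sigma(w)=\{A\in\Sigma:w\models\sigma A\}$. By induction on formulas, a correct typing that agrees with $\tp_\sigma$ on variables is equal to $\tp_\sigma$.

\begin{definition}
A \emph{scheme} consists of a finite set $\Lambda$ of labels, a type $\tp(\lambda)$ for each label, a finite set $Q\supseteq\Par$ of atoms, and a function $f:\wp(\Lambda)\times\wp(\Delta)\times\wp(Q)\to\Lambda$. Its \emph{run} on a finite cone model is the labelling defined by the recursion
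\[
\lambda(w)=f\big(\lambda[R[w]],\ \Phi(w),\ \{q\in Q:w\models q\}\big),
\]
where each point $u$ is given the type $\tp(\lambda(u))$.
\end{definition}

The next lemma is a form of the fixed point theorem of de Jongh and Visser \cite{dJVi}; see Appendix~(B).

\begin{lemma}\label{lem:scheme}
From a scheme one can compute a substitution $\tau$ such that, in every finite cone model, the typing given by the run agrees with $\tp_\tau$ on variables. Hence it equals $\tp_\tau$ whenever it is correct. If all formulas in $\Delta$ have the form $A\rhd\bot$, then $\tau$ can be taken in the language of $\GL$.
\end{lemma}

\section{Finite Approximation of a Counterexample}\label{sec:approx}

We first describe the possible values of $\Phi(w)$ in an $\ILM$-frame, given the set $R[w]$.

\begin{definition}
A \emph{test} is a subset $\Theta$ of $\Delta\cup\{B\rhd\bot:A\rhd B\in\Delta\}$. A set $X$, carrying types and a preorder $\sqsubseteq$, is \emph{$\Theta$-good} if for all $A\rhd B\in\Theta$ and all $u\in X$ with $A\in\tp(u)$, there is $v\in X$ with $v\sqsubseteq u$ and $B\in\tp(v)$.

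An upset $X$ \emph{supports} $\Phi\subseteq\Delta$ if it is $\Phi$-good and, for each $A\rhd B\in\Delta\setminus\Phi$, it contains a $(\Phi\cup\{B\rhd\bot\})$-good upset that meets $A$.
\end{definition}

A set is $\{B\rhd\bot\}$-good exactly when it does not meet $B$. The $\Theta$-good upsets are closed under unions, and under intersection with any set $\dn u$.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item For any typing of an $\ILM$-frame, $R[w]$ supports $\Phi(w)$.
\item Suppose that $R[w]$ supports $\Phi$, and that $N(w)$ consists of all $\Phi$-good upsets contained in $R[w]$. Then the $\ILM$ condition holds at $w$, and $\Phi(w)=\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each cone $C$ of $w$ is $\Phi(w)$-good, because $C\cap\dn u$ is a cone for every $u\in C$. If $A\rhd B\in\Delta\setminus\Phi(w)$, then some cone meets $A$ and not $B$.

(2) The $\ILM$ condition is the closure property noted above. Goodness of the cones gives $\Phi\subseteq\Phi(w)$. For $A\rhd B\in\Delta\setminus\Phi$, the definition of support provides a cone that meets $A$ and not $B$.
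\end{proof}

\begin{assumption}
In this section and the next, $\sigma$ is a counterexample to $\phi/\psi$ in $\ILM$. A quantity is \emph{bounded} if it has an upper bound which is computable from $\Sigma$ and does not depend on $\sigma$.
\end{assumption}

Take a finite $\ILM$-model with a point $x_0$ refuting $\sigma\psi$, and type its points by $\tp=\tp_\sigma$. For each upset $X$, each $\Phi\subseteq\Delta$ and each $\alpha\subseteq\Par$, add a point $\new(X,\Phi,\alpha)$ whose set of successors is $X$ and whose true atoms are those in $\alpha$. Give it the cones of Lemma~\ref{lem:support}(2) if $X$ supports $\Phi$, and the least cones otherwise. This changes neither the types of the old points nor the relation $\sqsubseteq$ between them. Repeating the step $\omega$ times, each time for the new upsets, we obtain an $\ILM$-model $U$ in which $\new(X,\Phi,\alpha)$ is defined for all finite upsets $X$. Every type realized in $U$ contains $\phi$, and
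\begin{equation}\label{eq:new}
\text{if $X$ supports $\Phi$, then the type $t$ of $\new(X,\Phi,\alpha)$ has $t\cap\Delta=\Phi$ and $t\cap\Par=\alpha$.}
\end{equation}

\subsection{The Tree of Successor Sets}

The following selection refines Fine's use of maximal points \cite{Fine}. For a finite upset $E\subseteq U$, let $G_\Theta(E)$ be its largest $\Theta$-good upset. A point $v\in G_\Theta(E)$ is \emph{$(\Theta,E)$-minimal} if no $v'\in G_\Theta(E)$ of the same type has $R[v']\subsetneq R[v]$. Let $\Min(E)$ be the set of points that are $(\Theta,E)$-minimal for some test $\Theta$. Since $G_\Theta(E)$ is an upset,
\begin{equation}\label{eq:max}
v\in\Min(E)\quad\text{implies}\quad\tp(v)\notin\tp[R[v]].
\end{equation}

\begin{definition}
Put $E_0=\{x_0\}\cup R[x_0]$. A \emph{node} is a sequence $s=(E_0,\dots,E_m)$ with $E_0\supsetneq\dots\supsetneq E_m$, such that each $E_i$ with $i\ge1$ equals $R[v]$ for some $\ell<i$ and some $v\in\Min(E_\ell)$. We write $|s|=m$ and $E(s)=E_m$. The nodes form a finite tree $\mathcal T$ under the prefix order $\le$.

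A \emph{mark} is a triple $(s,t,\ell)$, with $s$ as above, $t$ a type and $\ell<|s|$, for which the set
\[
I(s,t,\ell)=\{v\in\Min(E_\ell):R[v]=E(s),\ \tp(v)=t\}
\]
is nonempty. Its type is $t$. We let $K_s$ be the set of marks $(s',t,\ell)$ with $s'\ge s$ and $\ell\ge|s|$.
\end{definition}

If $k\in K_s$ then $I(k)\subseteq E(s)$, and if $s\le s'$ then $K_{s'}\subseteq K_s$. Thus putting $R[(s,t,\ell)]=K_s$ defines a transitive irreflexive relation on marks.

\begin{lemma}\label{lem:height}
The height of $\mathcal T$ is bounded.
\end{lemma}
\begin{proof}
Let $(E_0,\dots,E_m)$ be a node. For $i\ge1$ choose $\ell_i<i$, a test $\Theta_i$, and a $(\Theta_i,E_{\ell_i})$-minimal $v_i$ with $R[v_i]=E_i$. The triples $(\ell_i,\Theta_i,\tp(v_i))$ are pairwise distinct: if those of $i<j$ agreed, $v_j$ would contradict the minimality of $v_i$. Moreover $\tp[E_i]\subsetneq\tp[E_{\ell_i}]$ by \eqref{eq:max}.

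Let $n_h$ count the indices $i$ with $|\tp[E_i]|\ge h$, and let $c$ be the number of tests times the number of types. It follows that $n_h\le1+c\,n_{h+1}$. Since $n_h=0$ when $h$ exceeds the number of types, $m+1=n_0$ is bounded.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $s\le s'$ be nodes, and let $z\in G_\Theta(E(s))$ satisfy $R[z]\subseteq E(s')$. Then there is a mark $k=(s'',\tp(z),|s|)\in K_s$ such that $s''\ge s'$, $E(s'')\subseteq R[z]$ and $I(k)\cap G_\Theta(E(s))\ne\emptyset$.
\end{lemma}
\begin{proof}
Choose a $(\Theta,E(s))$-minimal $v\sqsubseteq z$ of type $\tp(z)$. If $R[v]\subsetneq E(s')$, let $s''$ be $s'$ followed by $R[v]$. If $R[v]=E(s')$, let $s''=s'$; here $s'\ne s$, because $v\in E(s)\setminus R[v]$. In both cases $v\in I(k)$.
\end{proof}

With $s'=s$ and $\Theta=\emptyset$, the lemma applies to every $z\in E(s)$. In particular, $K_s$ is empty iff $E(s)$ is empty, and a nonempty $K_s$ contains a mark whose third component is $|s|$.

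\subsection{Folding the Tree}

The branching of $\mathcal T$ need not be bounded. We shall identify nodes that behave alike with respect to the sets
\[
H_0(s,P)=\bigcup_{k\in P}I(k)\ \cup\ \bigcup\{E(s'):s'\ge s,\ K_{s'}\subseteq P\},
\]
where $P\subseteq K_s$ is an upset of marks. The set $H_0(s,P)$ is an upset of $U$: for $k=(s',t,\ell)\in P$ we have $K_{s'}\subseteq P$, and the points of $I(k)$ have successor set $E(s')$. Also $H_0(s,K_s)=E(s)$.

\begin{lemma}\label{lem:fold}
There is a map $s\mapsto\bar s$ from $\mathcal T$ onto a tree of bounded size, with the following properties.
\begin{enumerate}
\item The root goes to the root, and the children of $s$ are mapped onto the children of $\bar s$.
\item Whether $(s,t,\ell)$ is a mark depends only on $(\bar s,t,\ell)$.
\item Let $L$ be a set of triples such that $P=\{(s',t,\ell)\in K_s:(\bar s',t,\ell)\in L\}$ is an upset. Then the type of $\new(H_0(s,P),\Phi,\alpha)$ depends only on $\bar s$, $L$, $\Phi$ and $\alpha$.
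\end{enumerate}
\end{lemma}
\begin{proof}
We define the \emph{sketch} of a node $s$, starting from the leaves. Suppose that the proper descendants of $s$ have sketches. The \emph{address} of $(s',t,\ell)\in K_s$ consists of $t$, $\ell$, and the sequence of sketches of the nodes $s''$ with $s<s''\le s'$. The sketch of $s$ records:
\begin{itemize}
\item the pairs $(t,\ell)$ for which $(s,t,\ell)$ is a mark;
\item the set of sketches of the children of $s$;
\item for each set of addresses whose marks form an upset $P\subseteq K_s$, and for all $\Phi$ and $\alpha$, the type of $\new(H_0(s,P),\Phi,\alpha)$.
\end{itemize}
By Lemma~\ref{lem:height} and downward induction on $|s|$, sketches and addresses range over sets of bounded size. Let $\bar s$ be the sequence of sketches of the prefixes of $s$. Properties (1) and (2) are immediate. For (3), a mark of $K_s$ lies in $P$ iff its address, appended to $\bar s$, gives a member of $L$. The addresses occurring in $K_s$ are determined by the sketch of $s$. So the set of addresses defining $P$ depends only on $\bar s$ and $L$, and the sketch of $s$ records the required type.
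\end{proof}

A \emph{seed} is the image $(\bar s,t,\ell)$ of a mark $(s,t,\ell)$, and its type is $t$. Let $K_{\bar s}$ be the set of seeds $(\bar s',t,\ell)$ with $\bar s'\ge\bar s$ and $\ell\ge|s|$, and put $R[(\bar s,t,\ell)]=K_{\bar s}$. By (1), every extension of $\bar s$ is the image of an extension of $s$; we refer to this as \emph{lifting}. Together with (2), it shows that $K_{\bar s}$ is exactly the image of $K_s$. Hence images and preimages of upsets are upsets.

\begin{proposition}\label{prop:seeds}
The seeds carry an $\ILM$-frame $\mathcal K$ of bounded size, in which $\Phi(k)=\tp(k)\cap\Delta$ for every seed $k$. The type of some seed omits $\psi$.
\end{proposition}
\begin{proof}
Let $(s,t,\ell)$ be a mark and put $\Phi=t\cap\Delta$. By Lemma~\ref{lem:support}(2), it suffices to show that $K_{\bar s}$ supports $\Phi$. We know that $E(s)$ supports $\Phi$, since it is the successor set of a point of $U$ of type $t$.

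For a test $\Theta$, write $G=G_\Theta(E(s))$ and $P_\Theta=\{k\in K_s:I(k)\cap G\ne\emptyset\}$. Suppose that $k=(s',t',\ell')\in P_\Theta$ and $v\in I(k)\cap G$. Then $E(s')=R[v]\subseteq G$, so $K_{s'}\subseteq P_\Theta$. Thus $P_\Theta$ is an upset. If $A\rhd B\in\Theta$ and $A\in t'$, there is $z\in G$ with $z\sqsubseteq v$ and $B\in\tp(z)$. Lemma~\ref{lem:descent} gives a mark $(s'',\tp(z),|s|)\in P_\Theta$ with $s''\ge s'$, and hence with $K_{\bar s''}\subseteq K_{\bar s'}$. So the image of $P_\Theta$ is a $\Theta$-good upset. By the same lemma with $s'=s$, it meets every formula that $G$ meets.

For $\Theta=\Phi$ we have $G=E(s)$ and $P_\Theta=K_s$, so $K_{\bar s}$ is $\Phi$-good. The tests $\Phi\cup\{B\rhd\bot\}$ give the other upsets required for support. Finally, Lemma~\ref{lem:descent} at the root gives a mark of type $\tp(x_0)$.
\end{proof}

\section{Decidability of Admissibility in $\ILM$}\label{sec:main}

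We now extend the seeds to a bounded set of labels, sufficient to label every finite $\ILM$-model. Each label $\lambda$ will have:
\begin{itemize}
\item a type $\tp(\lambda)$ and a set $\rho(\lambda)$ of labels;
\item a \emph{location} $\loc(\lambda)$ in the folded tree;
\item for each node $s$ with $\bar s=\loc(\lambda)$, a finite nonempty set $I(s,\lambda)\subseteq U$ of \emph{instances}.
\end{itemize}
A label is \emph{maximal} if $\tp(\lambda)\notin\tp[\rho(\lambda)]$. A finite set $L$ of maximal labels is \emph{closed} if $\rho(\lambda)\subseteq L$ for all $\lambda\in L$. We say that $L$ \emph{fits} $\bar s$ if $\bar s$ is the root or $L\subseteq K_{\bar s}$. The nodes that a nonempty $L$ fits form a chain, and we let $\loc(L)$ be the longest. We let $\loc(\emptyset)$ be the root. If $L$ is closed and fits $\bar s$, put
\[
H(s,L)=\bigcup\{I(s',\lambda):\lambda\in L,\ s'\ge s,\ \bar s'=\loc(\lambda)\}\ \cup\ \bigcup\{E(s'):s'\ge s,\ K_{\bar s'}\subseteq L\}.
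\]
Then $H(s,\emptyset)=\emptyset$, and, whenever both sides are defined,
\begin{equation}\label{eq:mono}
s\le s'\ \text{ and }\ L'\subseteq L\quad\text{imply}\quad H(s',L')\subseteq H(s,L).
\end{equation}

\begin{definition}
The set $\Lambda$ of labels is generated in stages by two clauses.
\begin{enumerate}
\item Each seed $\lambda=(\bar s,t,\ell)$ is a label, with $\rho(\lambda)=K_{\bar s}$, $\loc(\lambda)=\bar s$ and $I(s,\lambda)=I(s,t,\ell)$.
\item If $L$ is closed, $\Phi\subseteq\Delta$ and $\alpha\subseteq\Par$, then $\lambda=\langle L,\Phi,\alpha\rangle$ is a label, with $\rho(\lambda)=L$ and $\loc(\lambda)=\loc(L)$. The only member of $I(s,\lambda)$ is $\new(H(s,L),\Phi,\alpha)$, and $\tp(\lambda)$ is the type of this point.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:labels}
The labels are well defined and their number is bounded. For every label $\lambda$, the set $\rho(\lambda)$ is closed and fits $\loc(\lambda)$, and
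\begin{equation}\label{eq:inst}
x\in I(s,\lambda)\quad\text{implies}\quad\tp(x)=\tp(\lambda)\ \text{ and }\ R[x]=H(s,\rho(\lambda)).
\end{equation}
\end{lemma}
\begin{proof}
Seeds are maximal by \eqref{eq:max}, since the types in $K_s$ occur in $E(s)$. For closed $L\subseteq K_{\bar s}$ we have $H(s,L)=H_0(s,P)$, with $P$ as in Lemma~\ref{lem:fold}(3). In particular $H(s,K_{\bar s})=E(s)$, which gives \eqref{eq:inst} for seeds.

Suppose that the claims hold for the members of a closed set $L$. By \eqref{eq:mono} and \eqref{eq:inst}, $H(s,L)$ is a finite upset, so $\new(H(s,L),\Phi,\alpha)$ exists. Its type is the same for all $s$ with $\bar s=\loc(L)$. Indeed, if $\loc(L)$ is the root there is only one such $s$, and otherwise Lemma~\ref{lem:fold}(3) applies. The claims for $\langle L,\Phi,\alpha\rangle$ follow.

Call $|\tp[\rho(\lambda)]|$ the rank of $\lambda$. If $\lambda$ belongs to a closed set $L$, then $\tp[\rho(\lambda)]\subsetneq\tp[L]$ by maximality. So a label that is not a seed is determined by $\Phi$, $\alpha$ and a set of labels of smaller rank. Ranks do not exceed the number of types, and the number of seeds is bounded. Hence $|\Lambda|$ is bounded.
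\end{proof}

We preorder the labels by letting $\mu\sqsubseteq\lambda$ iff $\rho(\mu)\subseteq\rho(\lambda)$. The central step is that goodness passes from labels back to $U$.

\begin{lemma}\label{lem:transfer}
Let $L$ be closed and fit $\bar s$. Every label in $L$ has an instance in $H(s,L)$. If $L$ is $\Theta$-good, then so is $H(s,L)$.
\end{lemma}
\begin{proof}
Every $\lambda\in L$ has $\loc(\lambda)\ge\bar s$, so the first claim follows by lifting. Next we show that
\begin{equation}\label{eq:loc}
\emptyset\ne\rho(\mu)\subseteq\rho(\lambda)\quad\text{implies}\quad\loc(\lambda)\le\loc(\mu).
\end{equation}
The set $\rho(\mu)$ fits $\loc(\lambda)$, so it suffices to check that $\loc(\rho(\mu))=\loc(\mu)$. If $\mu$ is not a seed, this is the definition. If $\mu=(\bar s',t,\ell)$, then $\rho(\mu)=K_{\bar s'}$ fits $\bar s'$. It fits no longer node, since it contains a seed with third component $|s'|$.

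Now let $L$ be $\Theta$-good, let $A\rhd B\in\Theta$, and let $z\in H(s,L)$ with $A\in\tp(z)$. There are $\lambda\in L$, $s'\ge s$ and $x\in I(s',\lambda)$ such that $x\sqsubseteq z$ and $\tp(x)=\tp(z)$. If $z$ comes from the first union defining $H(s,L)$, take $x=z$. If it comes from the second, use Lemma~\ref{lem:descent} with the empty test. By goodness, some $\mu\in L$ has $\rho(\mu)\subseteq\rho(\lambda)$ and $B\in\tp(\mu)$.

If $\rho(\mu)=\emptyset$, take any instance $y\in H(s,L)$ of $\mu$; it has no successors, by \eqref{eq:inst}. Otherwise, \eqref{eq:loc} and lifting give $s''\ge s'$ with $\bar s''=\loc(\mu)$. Take $y\in I(s'',\mu)\subseteq H(s,L)$. By \eqref{eq:mono} and \eqref{eq:inst},
\[
R[y]=H(s'',\rho(\mu))\subseteq H(s',\rho(\lambda))=R[x].
\]
In both cases $y\sqsubseteq z$ and $B\in\tp(y)$.
\end{proof}

\begin{theorem}\label{thm:bounded}
There is a scheme, with boundedly many labels and atoms, whose substitution is a counterexample to $\phi/\psi$ in $\ILM$.
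\end{theorem}
\begin{proof}
The labels are those of $\Lambda$, and $Q$ consists of $\Par$ and one variable $q_k$ for each seed $k$. To define $f(L_0,\Phi,\nu)$, let $L$ be the set of maximal labels in $L_0$, and put $\alpha=\nu\cap\Par$. The value is the seed $k$ if
\[
\nu\setminus\Par=\{q_k\},\qquad L=\rho(k),\qquad\Phi=\tp(k)\cap\Delta,\qquad\alpha=\tp(k)\cap\Par.
\]
If there is no such seed, the value is $\langle L,\Phi,\alpha\rangle$ when $L$ is closed, and is arbitrary otherwise. Let $\tau$ be given by Lemma~\ref{lem:scheme}.

Consider the run on a finite $\ILM$-model. For an upset $Y$, let $L(Y)$ be the set of maximal labels occurring in $Y$. By induction on height, $L(R[w])$ is closed and equals $\rho(\lambda(w))$. Therefore each $L(Y)$ is closed, and $v\sqsubseteq u$ implies $\lambda(v)\sqsubseteq\lambda(u)$. For every point $v$, some point of $\{v\}\cup R[v]$ has a maximal label of the same type as $\lambda(v)$: if $\lambda(v)$ is not maximal, its type occurs in $\rho(\lambda(v))=L(R[v])$. It follows that $L(Y)$ meets the same formulas as $Y$, and is $\Theta$-good whenever $Y$ is.

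We claim that the typing given by the run is correct at every $w$. If $\lambda(w)$ is a seed, this is part of the definition of $f$. Otherwise $\lambda(w)=\langle L,\Phi(w),\alpha\rangle$ with $L=L(R[w])$. Choose $s$ with $\bar s=\loc(L)$, and send each upset $Y\subseteq R[w]$ to the upset $H(s,L(Y))\subseteq H(s,L)$. By the previous paragraph and Lemma~\ref{lem:transfer}, this map preserves $\Theta$-goodness and the property of meeting a given formula. Since $R[w]$ supports $\Phi(w)$, so does $H(s,L)$. Now \eqref{eq:new} gives correctness at $w$.

Thus the run yields $\tp_\tau$. The type of every label is realized in $U$, and so contains $\phi$. Hence $\ILM\vdash\tau\phi$, by Proposition~\ref{prop:compl}.

Finally, take the frame $\mathcal K$ of Proposition~\ref{prop:seeds}. Make $q_k$ true only at $k$, and evaluate the parameters according to the types. By induction on height, the run labels each seed by itself. So $\tau\psi$ fails at some seed.
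\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\phi/\psi$, compute the bound of Theorem~\ref{thm:bounded}. Up to renaming, only finitely many schemes within this bound use no parameters outside $\Par$. Compute their substitutions, and use the decidability of $\ILM$ to check whether one of them is a counterexample. The rule is admissible iff none is.
\end{proof}

\section{Applications and Unification Types}\label{sec:app}

\subsection*{Unification and Admissibility in $\IL$ and $\ILP$}

Let $\Lg$ be $\IL$ or $\ILP$. Here types can serve as labels, and the argument follows the pattern known for transitive modal logics \cite{RybBook,Ghilardi,JerCompl}.

Enlarge $\Sigma$ so that with each $A\rhd B$ it contains $A\rhd\bot$ and $B\rhd\bot$; its size remains linear. For a set $X$ of types, let $\reach(X)$ consist of those $A$ with $A\rhd\bot\in\Delta$ such that, for some $t\in X$, either $A\in t$ or $A\rhd\bot\notin t$. Under a correct typing, the upset generated by a set $Y$ meets such an $A$ iff $A\in\reach(\tp[Y])$.

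Call $X$ \emph{$\Phi$-coherent} if $A\in\reach(X)$ implies $B\in\reach(X)$ for all $A\rhd B\in\Phi$. For $\ILP$ we also require that $\Phi\subseteq t$ for all $t\in X$. A set $T$ of types \emph{demands} $\Phi$ if, for every $A\rhd B\in\Delta\setminus\Phi$, some $\Phi$-coherent $X\subseteq T$ has $A\in\reach(X)$ and $B\notin\reach(X)$.

\begin{lemma}\label{lem:demand}
Consider a typing of a finite, possibly empty, $\Lg$-model with domain $W$.
\begin{enumerate}
\item If it is correct on $R[w]$, then $\tp[R[w]]$ demands $\Phi(w)$.
\item If it is correct and $\tp[W]$ demands $\Phi$, then the model extends to an $\Lg$-model by one point $w$, without predecessors, such that $\Phi(w)=\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use the sets $\tp[C]$, where $C$ is a cone of $w$. For $\ILP$, note that $wRu$ implies $\Phi(w)\subseteq\Phi(u)$.

(2) For each formula in $\Delta\setminus\Phi$, choose a witnessing set $X$, and let $C_X$ be the upset generated by the points with types in $X$. Put $R[w]=\bigcup_XC_X$, and take $R[w]$ and the sets $C_X$ as cones. For $\ILP$, add all cones of points in $R[w]$. Each of these is a cone of a point whose type includes $\Phi$, so it refutes no member of $\Phi$.
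\end{proof}

Call $T$ \emph{extensible} if all its types contain $\phi$ and, whenever $T$ demands $\Phi$ and $\alpha\subseteq\Par$, some $t\in T$ has $t\cap\Delta=\Phi$ and $t\cap\Par=\alpha$. Call it \emph{founded} if it can be listed as $t_1,\dots,t_m$ so that $\{t_1,\dots,t_{i-1}\}$ demands $t_i\cap\Delta$ for every $i$.

\begin{proof}[Proof of Theorem~\ref{thm:il}]
For a unifier $\sigma$ of $\phi$, let $T_\sigma$ be the set of values of $\tp_\sigma$ in finite $\Lg$-models. They all occur in a single finite model, obtained as a disjoint union. So $T_\sigma$ is extensible, by Lemma~\ref{lem:demand}(2). It is founded by Lemma~\ref{lem:demand}(1): list the types by the least height of a point realizing them.

Conversely, let $T$ be extensible. Define a scheme with labels $T$, where $Q$ is the set of atoms in $\Sigma$. Let $f(L,\Phi,\nu)$ be the type with $\rhd$-formulas $\Phi$ and atoms $\nu$, if this type is in $T$. Otherwise choose a type in $T$ with $\rhd$-formulas $\Phi$ and parameters $\nu\cap\Par$, if there is one, and any type in $T$ if not. By induction and Lemma~\ref{lem:demand}(1), the last case never occurs on a finite $\Lg$-model, and the run is correct. So the substitution $\tau_T$ of the scheme unifies $\phi$.

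If all the types of a finite model under the identity substitution lie in $T$, then the run returns these types. In such a model $\tau_Tp\leftrightarrow p$ holds for all variables $p\in\Sigma$. Apply this to $T=T_\sigma$ and to the models in which each $p$ is reinterpreted as $\sigma p$. We get $\Lg\vdash\sigma\tau_Tp\leftrightarrow\sigma p$. Hence the finitely many $\tau_T$ form a complete set of unifiers.

Next, $\phi/\psi$ is inadmissible iff some extensible founded $T$ contains a type omitting $\psi$. In one direction take $T_\sigma$. In the other, Lemma~\ref{lem:demand}(2) builds, point by point, a model whose types are exactly those of $T$, and this model refutes $\tau_T\psi$.

We can guess $T$ and its listing in exponential time. To check whether $T$, or an initial segment of it, demands $\Phi$, it suffices to compute for each $B$ its largest $\Phi$-coherent subset $X$ with $B\notin\reach(X)$. Coherent sets are closed under unions, so this is done by repeatedly deleting offending types. Thus admissibility is in coNEXP.

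For hardness, take a rule in the language of $\GL$. Each of our three logics is conservative over $\GL$, because any finite $\GL$-frame becomes both an $\ILM$-frame and an $\ILP$-frame when all upsets in $R[w]$ are taken as cones. A counterexample in $\GL$ is therefore one in $\Lg$. Conversely, a counterexample in $\Lg$ yields one of the form $\tau_T$, which can be taken in the language of $\GL$ by Lemma~\ref{lem:scheme}. Admissibility in $\GL$ is coNEXP-complete \cite{JerCompl}, and hardness follows.

Finally, both logics have uniform interpolation, with interpolants constructed effectively \cite{HSS}. Their global consequence relations are strongly algebraizable, and $\Gamma,A\vdash B$ holds iff $\Gamma\vdash A\wedge\Box A\to B$. Hence these relations have Maehara interpolation and computable left and right uniform deductive interpolants. For a decidable logic with these properties, the main theorem of \cite{AG} transfers decidability of admissibility from standard rules to $\Pi_2$-rules.
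\end{proof}

The lower bound also holds for $\ILM$. For a rule in the language of $\GL$, the set $\Phi(w)$ does not depend on the choice of cones. So the $\IL$ version of Lemma~\ref{lem:demand} holds for $\ILM$-models, the new point being given the least cones, and a counterexample in $\ILM$ again yields one in $\GL$.

\subsection*{The Unification Type of $\ILM$}

As in the proofs of nullarity for $\mathsf K$ \cite{JerK} and $\mathsf{GLP}$ \cite{Bek}, we exhibit a strictly increasing complete chain of unifiers. Disjunctions of boxes play a role like the one they have in the description of essentially $\Sigma_1$ formulas in \cite{GJ}.

\begin{proof}[Proof of Theorem~\ref{thm:neg}(1)]
Put $\delta=\Diamond\top\wedge\Box\Box\bot$ and
\[
\eta=(p\vee q\to\delta)\wedge\big((p\rhd q)\to\Box\neg p\big).
\]
For $n\ge0$, let $S_n=\bigvee_{i=1}^n\Box z_i$, and define $\sigma_np=p\wedge\delta\wedge S_n$ and $\sigma_nq=q\wedge\delta\wedge\neg S_n$. If $u\models S_n$ and $v\sqsubseteq u$, then $v\models S_n$. So $\sigma_n$ unifies $\eta$, by \eqref{eq:down}. Substituting $\bot$ for $z_{n+1}$ shows that $\sigma_n\le\sigma_{n+1}$.

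\emph{The chain is complete.} Let $\sigma$ unify $\eta$, and let $V$ be the set of atoms in $\sigma p$ and $\sigma q$. For a $\delta$-point $u$, let $X(u)$ be the set of valuations of $V$ at its successors, which are all leaves. List as $X_1,\dots,X_n$ the sets $X(u)$ for $\sigma p$-points $u$ of finite $\ILM$-models. Let $C_i$ be a Boolean formula defining $X_i$, and put $S=\bigvee_i\Box C_i$. Then $\ILM\vdash\sigma p\to S$.

Suppose that $v\models\sigma q\wedge S$ in a finite $\ILM$-model. Then $X(v)\subseteq X(u)$ for some $\sigma p$-point $u$, possibly of another model. Take the disjoint union of the submodels generated by $u$ and $v$. Identify leaves with the same valuation of $V$, and replace cones by their images. The result is an $\ILM$-model in which formulas over $V$ keep their truth values and $v\sqsubseteq u$. A new root that sees every point and has the least cones satisfies $(\sigma p\rhd\sigma q)\wedge\Diamond\sigma p$, which is impossible. So $\ILM\vdash\sigma q\to\neg S$. The substitution $p\mapsto\sigma p$, $q\mapsto\sigma q$, $z_i\mapsto C_i$ now witnesses $\sigma\le\sigma_n$.

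\emph{The chain is strict.} If $\sigma_{n+1}\le\sigma_n$, there are $D_1,\dots,D_n$ such that $\sigma_{n+1}p$ implies $\bigvee_j\Box D_j$ and $\sigma_{n+1}q$ implies its negation. Take leaves $l_1,\dots,l_{n+1}$, with $z_i$ true only at $l_i$. For each nonempty set of leaves, add a point that sees exactly that set, has the least cones, and satisfies $p\wedge q$. The point seeing only $l_i$ satisfies $\sigma_{n+1}p$, so each leaf satisfies some $D_j$. Two leaves then satisfy the same $D_j$. The point seeing just these two satisfies $\sigma_{n+1}q\wedge\Box D_j$, a contradiction.

Hence $\eta$ is unifiable and has no maximal unifier.
\end{proof}

\section{Undecidability for $\Pi_2$-rules in $\ILM$}\label{sec:pi2}

The transfer theorem used above does not apply to $\ILM$, which lacks interpolation by a result of Ignatiev (see \cite{VisOverview}). We show that its conclusion fails as well.

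A \emph{counter graph} is a finite directed graph, whose vertices we call letters, with the following data:
\begin{itemize}
\item a parity $\mathrm{par}(x)\in\{0,1\}$ for each letter, which changes along every edge;
\item a letter $\start$ of parity $0$ without incoming edges, and another letter $\halt$ without outgoing edges;
\item for $c=1,2,3$, an effect $e_c(x)\in\{-1,0,1\}$ for each letter, vanishing on $\start$ and $\halt$, and a set $O_c$ of letters containing $\start$ (the zero tests).
\end{itemize}
Paths always begin at $\start$. A path $x_1\dots x_m$ is \emph{successful} if $x_m=\halt$ and $\sum_{j>i}e_c(x_j)=0$ whenever $x_i\in O_c$. The existence of a successful path is $\Sigma^0_1$-complete; see Appendix (C).

We detect errors by weights, an idea used for weighted automata in \cite{ABK}. Let $\beta(x)$ be $0$ for $\start$ and $\halt$, and $1$ for other letters. The \emph{modes} are $*$ and the pairs $(c,\varepsilon)$ with $\varepsilon=\pm1$. Put
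\[
\omega_*(x)=\beta(x),\qquad\omega_{(c,\varepsilon)}(x)=\beta(x)+\varepsilon e_c(x).
\]
These values lie in $\{0,1,2\}$. Write $\mu\prec_x\nu$ if $\mu=\nu$, or if $\mu=*$, $\nu=(c,\varepsilon)$ and $x\in O_c$. A \emph{scan} of a word $x_1\dots x_m$ is a sequence of modes $\mu_1,\dots,\mu_m$ with $\mu_j\prec_{x_j}\mu_{j+1}$ for $j<m$. Its \emph{weight} is $\sum_j\omega_{\mu_j}(x_j)$.

\begin{lemma}\label{lem:scan}
An unsuccessful path with $m$ letters has a scan of weight at least $m-1$. If a path with $n$ letters is successful, then every scan of a subsequence of it has weight at most $n-2$.
\end{lemma}
\begin{proof}
If the path does not end in $\halt$, the constant scan $*$ has weight $m-1$. If it does, the scan that switches from $*$ to $(c,\varepsilon)$ after a zero test $x_i\in O_c$ has weight $m-2+\varepsilon\sum_{j>i}e_c(x_j)$. This proves the first claim, and shows that all scans of a successful path have weight $n-2$. A scan of a subsequence extends to a scan of the whole path, and the added weights are nonnegative.
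\end{proof}

We use variables $g$, $a_0$, $a_1$, $r_0$, $r_1$, $b_x$ and $z_{x,\mu,d,e}$, where $x$ is a letter, $\mu$ is a mode, $d\in\{0,1,2\}$ and $e\in\{0,1\}$. Let $Z_e$ be the disjunction of all $z_{x,\mu,d,e}$ with last index $e$. Subscripts of $a$, $r$ and $Z$ are read modulo $2$. Let $\Wr$ be the conjunction of all instances of
\begin{align*}
&a_0\to\Diamond b_{\start},\tag{W1}\\
&a_{\mathrm{par}(x)}\to\Big(b_x\rhd\bigvee\{b_y:(x,y)\text{ is an edge}\}\Big),\tag{W2}\\
&b_x\to\Diamond z_{x,\mu,\omega_\mu(x),0},\tag{W3}\\
&b_x\to(z_{y,\nu,0,e}\rhd z_{x,\mu,\omega_\mu(x),e})\qquad\text{for edges $(x,y)$ and $\mu\prec_x\nu$},\tag{W4}\\
&b_x\to(z_{y,\nu,d+1,e}\rhd z_{y,\nu,d,1-e})\qquad\text{for $d\in\{0,1\}$}.\tag{W5}
\end{align*}
Let $\Rd$ be the formula
\[
(a_0\to\Diamond r_0)\wedge\bigwedge_{i=0,1}\Big((r_i\to Z_i)\wedge\big(a_i\to(r_i\rhd r_{i+1})\big)\Big).
\]
With the counter graph we associate the $\Pi_2$-rule
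\begin{equation}\label{eq:rule}
\frac{\forall r_0r_1\ (g\to\Box\Wr\wedge\neg\Box\Rd)}{\neg g}.
\end{equation}

Fix a point $o$ of an $\ILM$-model. For $k\ge1$, a \emph{$k$-ladder} is a chain $w_0\sqsubseteq\dots\sqsubseteq w_{k-1}$ in $R[o]$ with $w_j\models a_j$. A \emph{$k$-descent} is a chain $y_0\sqsupseteq\dots\sqsupseteq y_k$ with $y_j\models Z_j$. Repetitions are allowed in both.

\begin{lemma}\label{lem:ladder}
Let $w_0,\dots,w_{k-1}$ be a $k$-ladder.
\begin{enumerate}
\item If $o\models\Box\Rd$, then $R[o]$ contains a $k$-descent.
\item If $o\models\Box\Wr$ and no path is successful, then $R[w_0]$ contains a $k$-descent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start from an $r_0$-point of $R[w_0]$, and apply \eqref{eq:down} at $w_0,\dots,w_{k-1}$ in turn. This is possible because their successor sets increase.

(2) In the same way, (W1) and (W2) give a path $x_1\dots x_{k+1}$ and points $v_1\sqsupseteq\dots\sqsupseteq v_{k+1}$ of $R[o]$, with $v_j\models b_{x_j}$ and $v_1\in R[w_0]$. Take a scan $\mu_1,\dots,\mu_{k+1}$ of this path of weight at least $k$. Apply (W3) at $v_{k+1}$ with mode $\mu_{k+1}$, and then (W5) until the third index is $0$. For $j=k,\dots,1$, apply (W4) at $v_j$ with mode $\mu_j$, followed again by (W5). By \eqref{eq:down}, this gives a $\sqsubseteq$-decreasing chain in $R[v_1]\subseteq R[w_0]$. Along it, the last index starts at $0$ and changes at least $k$ times.
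\end{proof}

\begin{proposition}\label{prop:halts}
If there is a successful path, then the rule \eqref{eq:rule} is not admissible.
\end{proposition}
\begin{proof}
Let $x_1\dots x_n$ be successful. Put $D_0=a_0$ and $D_{j+1}=a_{j+1}\wedge\Diamond D_j$. Take new variables $p_1,\dots,p_{n-2}$, and let $h(y)$ be the number of formulas $\Box p_i$ true at $y$. Let $F$ be a formula saying, for $e=0,1$, that if $Z_e$ holds then $h\equiv e\pmod2$. Put
\[
\chi=\Box\Wr\wedge\Diamond D_{n-2}\wedge\Box F.
\]
If $o\models\chi$, there is an $(n-1)$-ladder. There is no $(n-1)$-descent in $R[o]$, since $h$ would increase strictly along it while staying in $\{0,\dots,n-2\}$. By Lemma~\ref{lem:ladder}(1), $o\not\models\Box\Rd$. So the substitution $g\mapsto\chi$ unifies the premise of \eqref{eq:rule}, and it remains to show that $\chi$ is satisfiable.

Consider the following points, each with the least cones.
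\begin{itemize}
\item Leaves $l_1,\dots,l_{n-2}$. The variable $p_i$ is false only at $l_i$.
\item All quadruples $(j,\mu,d,m)$ with $d\in\{0,1,2\}$ and $m\ge0$, such that $m+d$ is the weight of a scan of a subsequence of $x_1\dots x_n$ with first position $j$ and first mode $\mu$. By Lemma~\ref{lem:scan}, $m\le n-2$. This point sees the leaves $l_i$ with $i>m$, and satisfies $z_{x_j,\mu,d,m\bmod2}$.
\item Points $v_1,\dots,v_n$. The point $v_j$ satisfies $b_{x_j}$. It sees all leaves, and all quadruples whose first component is at least $j$.
\item Points $w_0,\dots,w_{n-2}$. The point $w_j$ satisfies $a_j$. It sees $w_0,\dots,w_{j-1}$, the points $v_1,\dots,v_{j+2}$, and all leaves and quadruples.
\item A root $o$ that sees all other points.
\end{itemize}
The variables $a_i$, $b_x$ and $z_{x,\mu,d,e}$ hold only where stated. The value of $h$ at $(j,\mu,d,m)$ is $m$, so $o\models\Box F\wedge\Diamond D_{n-2}$. Clauses (W1) and (W3) are clear, and for the others we check \eqref{eq:down}.

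For (W2), suppose that $v_i\in R[w_j]$ and $\mathrm{par}(x_i)\equiv j$. Since $\mathrm{par}(x_i)\equiv i-1$, we have $i\le j+1$. So $v_{i+1}\sqsubseteq v_i$ is a witness in $R[w_j]$. For (W4) at $v_j$, let $(j',\nu,0,m)\in R[v_j]$, where $(x_j,x_{j'})$ is an edge and $\mu\prec_{x_j}\nu$. Then $j'>j$, so position $j$ can be prefixed to the subsequence, and $(j,\mu,\omega_\mu(x_j),m)$ is a witness. For (W5), a witness for $(j',\nu,d+1,m)$ is $(j',\nu,d,m+1)$. Hence $o\models\chi$.
\end{proof}

\begin{proposition}\label{prop:loops}
If there is no successful path, then the rule \eqref{eq:rule} is admissible.
\end{proposition}
\begin{proof}
Suppose that $\sigma$ is a counterexample which fixes $r_0,r_1$ and does not introduce them elsewhere. In this proof, $\sigma$ is tacitly applied to all formulas. Take a finite $\ILM$-model $(W,R,N)$ with $o\models g$, so that $o\models\Box\Wr$. We add copies of points so as to make $\Box\Rd$ true at $o$ while keeping $g$ true. This contradicts soundness.

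For each $a_0$-point $w\in R[o]$, let $J(w)$ consist of $0$ and all $k$ such that a $k$-ladder starts at $w$. Choose a $\sqsubseteq$-decreasing sequence of points $y_j(w)\in R[w]$, for $j\in J(w)$, with $y_j(w)\models Z_j$. It exists by Lemma~\ref{lem:ladder}(2), together with K\"onig's lemma if $J(w)$ is infinite. For $j\ge1$ put
\[
V_j(w)=\{u\in W:w_{j-1}\sqsubseteq u\text{ for some $j$-ladder $w=w_0,\dots,w_{j-1}$}\},
\]
and put $V_0(w)=V_1(w)$. These sets are upward closed for $\sqsubseteq$, and their members $u$ satisfy $R[w]\subseteq R[u]$. Moreover,
\begin{equation}\label{eq:step}
u\in V_j(w)\cap R[o]\ \text{ and }\ u\models a_j\quad\text{imply}\quad j+1\in J(w)\ \text{ and }\ u\in V_{j+1}(w).
\end{equation}

Let $W'$ be $W$ together with new points $\langle w,j\rangle$, for $j\in J(w)$. Define $\pi:W'\to W$ as the identity on $W$, with $\pi\langle w,j\rangle=y_j(w)$. For $u\in W'$ put
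\[
R'[u]=R[\pi u]\cup\{\langle w,j\rangle:\pi u\in V_j(w)\}.
\]
Then $\pi[R'[u]]=R[\pi u]$, and $R'[v]\subseteq R'[u]$ iff $\pi v\sqsubseteq\pi u$. It follows that $R'$ is transitive and conversely well-founded. Let $N'(u)$ consist of the $R'$-upsets $D\subseteq R'[u]$ such that $\pi[D]\in N(\pi u)$ and
\begin{equation}\label{eq:sat}
\langle w,j\rangle\in D\ \text{ and }\ \langle w,j+1\rangle\in R'[u]\quad\text{imply}\quad\langle w,j+1\rangle\in D.
\end{equation}
Clearly $R'[u]\in N'(u)$. If $v\in D\in N'(u)$, then $D\cap\dn v$ has image $\pi[D]\cap\dn\pi v$. It also satisfies \eqref{eq:sat}, because $y_{j+1}(w)\sqsubseteq y_j(w)$. So $(W',R',N')$ is an $\ILM$-frame, possibly infinite.

Every $C\in N(\pi u)$ is the image of a cone of $u$, namely of
\[
D=C\cup\{\langle w,j\rangle\in R'[u]:R[w]\subseteq C\}.
\]
Indeed, $\pi[D]=C$ and \eqref{eq:sat} are clear. To see that $D$ is an upset, let $v\in D$. Then $R[\pi v]\subseteq C$, and if $\pi v\in V_j(w)$, then $R[w]\subseteq R[\pi v]\subseteq C$.

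Make $r_i$ true exactly at the points $\langle w,j\rangle$ with $j\equiv i\pmod 2$, and pull all other atoms back along $\pi$. The images of the cones of $u$ are exactly the cones of $\pi u$. Hence $u$ and $\pi u$ satisfy the same formulas without $r_0,r_1$. In particular, $g$ remains true at $o$, and $r_i\to Z_i$ holds everywhere.

Let $u\in R'[o]$. If $u\models a_0$, then $u$ sees the $r_0$-point $\langle\pi u,0\rangle$. Suppose that $u\models a_i$ and that a cone $D$ of $u$ contains $\langle w,j\rangle$ with $j\equiv i$. Then $\langle w,j+1\rangle\in R'[u]$ by \eqref{eq:step}, and $\langle w,j+1\rangle\in D$ by \eqref{eq:sat}. So $u\models r_i\rhd r_{i+1}$. Thus $o\models\Box\Rd$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(2)]
Counterexamples can be enumerated, since $\ILM$ is decidable. So the problem is in $\Pi^0_1$. Hardness follows from Propositions~\ref{prop:halts} and~\ref{prop:loops}.
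\end{proof}

\section{Conclusions and Further Work}\label{sec:concl}

Admissibility is decidable in each of $\IL$, $\ILP$ and $\ILM$. The first two behave like $\GL$. The third has nullary unification, and it separates the admissibility problem for standard rules from the one for $\Pi_2$-rules.

We have not determined the complexity of admissibility in $\ILM$. The problem is coNEXP-hard, while the bound obtained in Theorem~\ref{thm:bounded} is primitive recursive but not elementary. We also have no explicit basis for the admissible rules of any of the three logics. Finally, our results do not cover other extensions of $\IL$, such as $\mathsf{ILW}$ and $\mathsf{ILM}_0$. Lemma~\ref{lem:scheme} uses only fixed points in $\IL$, so the main task for these systems is to find a replacement for the approximation of Section~\ref{sec:approx}.

\appendix
\section*{Appendix}

\subsection*{(A) Proof of Proposition~\ref{prop:compl}}

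The axioms of $\GL$ are valid because $R$ is transitive and conversely well-founded. The first three further axioms of $\IL$ follow directly from the truth clause. The fourth uses $R[w]\in N(w)$, and the fifth uses that cones are upsets. The axiom of $\ILP$ is immediate from its frame condition. For $\ILM$, let $w\models A\rhd B$, and let a cone $D$ of $w$ contain a point $u\models A\wedge\Box C$. The cone $D\cap\dn u$ contains a $B$-point, which satisfies $\Box C$.

For completeness we use Veltman frames $(W,R,(S_w)_{w\in W})$. Here $R$ is transitive and conversely well-founded, and $S_w$ is a preorder on $R[w]$ containing the restriction of $R$. The formula $A\rhd B$ holds at $w$ if every $A$-point of $R[w]$ has an $S_w$-successor satisfying $B$. De Jongh and Veltman \cite{dJVe} proved that $\IL$ is complete for finite Veltman frames. They also proved that $\ILM$ is complete for the finite ones in which $uS_wvRz$ implies $uRz$, and $\ILP$ for the finite ones in which $wRw'RuS_wv$ implies $uS_{w'}v$.

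Take as cones of $w$ the subsets of $R[w]$ closed under $S_w$. This preserves truth, and the two Veltman conditions give the respective conditions on cone frames.\qed

\subsection*{(B) Proof of Lemma~\ref{lem:scheme}}

Take a new variable $y_\lambda$ for each label, and put $A^*=\bigvee\{y_\lambda:A\in\tp(\lambda)\}$ for $A\in\Sigma$. Let $D(L,\Phi,\nu)$ be the conjunction stating that $\Diamond y_\lambda$ holds exactly for $\lambda\in L$, that $A^*\rhd B^*$ holds exactly for those $A\rhd B\in\Delta$ which lie in $\Phi$, and that the true atoms of $Q$ are those in $\nu$. Consider the system
\[
y_\lambda\leftrightarrow\bigvee\{D(L,\Phi,\nu):f(L,\Phi,\nu)=\lambda\}\qquad(\lambda\in\Lambda).
\]
On the right, the unknowns occur only in the scope of $\rhd$. By \cite{dJVi}, if $y$ occurs in $F$ only in the scope of $\rhd$, there is a formula $\chi$ in the other atoms of $F$ with $\IL\vdash\chi\leftrightarrow F(\chi/y)$. Eliminating the unknowns one at a time gives a solution $(\chi_\lambda)$ of the system. It can be found by search, since $\IL$ is decidable.

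By induction on height, a point $w$ of a finite cone model satisfies $\chi_\lambda$ iff $\lambda=\lambda(w)$. So we put $\tau p=\bigvee\{\chi_\lambda:p\in\tp(\lambda)\}$ for the variables $p\in\Sigma$. If all formulas of $\Delta$ have the form $A\rhd\bot$, then the system is expressible in the language of $\GL$, and we use the de Jongh--Sambin fixed point theorem for $\GL$ instead (see \cite{Boolos}).\qed

\subsection*{(C) Successful Paths in Counter Graphs}

Halting of two-counter machines started with empty counters is $\Sigma^0_1$-complete \cite{Minsky}. We may assume that the counters are emptied before halting. Read a path in a counter graph as a computation with integer-valued counters, initially zero. It is successful iff it ends in $\halt$ with all counters zero, and counter $c$ is zero after each letter of $O_c$.

Represent the increments and zero tests of the machine by letters. Replace the branch ``$c$ is positive; decrement $c$'' by the following program:
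\begin{enumerate}
\item decrement $c$;
\item any number of times, decrement $c$ and increment counter $3$; then test $c$ for zero;
\item any number of times, increment $c$ and decrement counter $3$; then test counter $3$ for zero.
\end{enumerate}
Suppose that this program is entered with $c=n\ge0$ and counter $3$ empty. It can be passed iff $n\ge1$, and it then leaves $c=n-1$ and counter $3$ empty. Finally, subdivide each edge by a letter without effect, to obtain the parities. The resulting graph has a successful path iff the machine halts.

\end{document}
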